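\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}

\begin{document}

\title[Wasserstein distances and eigenfunctions]
{Upper bounds on the Wasserstein distance between\\ the positive and negative parts of eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We use the identity and the kernel method behind the Sogge--Zelditch lower bound for nodal sets to prove Steinerberger's conjecture that the positive and negative parts of an eigenfunction are one wavelength apart in every Wasserstein distance $W_p$. The bound holds even for $p=\infty$, and it has sharp extensions to sums of eigenfunctions and to nonsmooth spaces.
\end{abstract}

\maketitle

Suppose that $(M,g)$ is a closed connected Riemannian manifold of dimension $n\ge2$, with distance $d$ and volume element $dV$, and that $e_\la\not\equiv0$ is a real solution of
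$$-\Delta_g e_\la=\la^2e_\la,\qquad \la>0 .$$
The positive and negative parts of $e_\la$ have the same integral, so
$$d\mu^\pm=\frac{2e_\la^\pm\,dV}{\|e_\la\|_{L^1}}$$
are probability measures. We are interested in how far one has to be moved to obtain the other. For $1\le p\le\infty$, the Wasserstein distance $W_p(\mu,\mu')$ is the infimum of $\|d(x,y)\|_{L^p(\pi)}$ over all probability measures $\pi$ on $M\times M$ with marginals $\mu$ and $\mu'$. It increases with $p$. Steinerberger \cite{St1} conjectured that for $1\le p<\infty$
\begin{equation}\label{conj}
c\la^{-1}\le W_p(\mu^+,\mu^-)\le C\la^{-1},
\end{equation}
with constants depending only on $p$ and $(M,g)$. (For the unnormalized measures $e_\la^\pm dV$ the conjectured size is $\la^{-1}\|e_\la\|_{L^1}^{1/p}$.)

The upper bound was proved in \cite{St1} with an extra factor $\sqrt{\log\la}$, and an estimate with this loss was carried over to singular spaces by Cavalletti and Farinelli \cite{CF}. Carroll, Massaneda and Ortega-Cerd\`a \cite{CMO} removed the logarithm when $p=1$. The lower bound is due to Mukherjee \cite{Mu} on surfaces and to De Ponti and Farinelli \cite{DF} in general. As far as we know, the upper bound has remained open for every $p>1$. In this note we prove it for all $p\le\infty$, with a constant that does not depend on $p$.

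The starting point is the identity of Sogge and Zelditch \cite{SZ1,SZ2}, a variant of one of Dong \cite{Dong}. If $Z_\la$ is the nodal set and $dS$ is its surface measure, then by \cite{SZ1}
$$\int_M\bigl((\Delta_g+\la^2)f\bigr)|e_\la|\,dV=2\int_{Z_\la}f\,|\nabla_ge_\la|\,dS,\qquad f\in C^\infty(M).$$
The left side vanishes if $|e_\la|$ is replaced by $e_\la$. So the identity holds for each sign separately, with the same right side:
\begin{equation}\label{id}
\int_M\bigl(f+\la^{-2}\Delta_gf\bigr)\,d\mu^\pm=\int_{Z_\la}f\,d\nu,
\qquad d\nu=\frac{2|\nabla_ge_\la|\,dS}{\la^2\|e_\la\|_{L^1}} .
\end{equation}
Taking $f=1$ shows that $\nu$ is a probability measure. We shall move both $\mu^+$ and $\mu^-$ onto it.

To describe the constants, assume that $\mathrm{Ric}\ge(n-1)\kappa$ and that $\la^2>-(n-1)^2\kappa/4$. Let $R$ be the radius of the ball with first Dirichlet eigenvalue $\la^2$ in the simply connected space of curvature $\kappa$. Let $F$ be the radial profile of its ground state, with $F(0)=1$, and put $F=0$ on $[R,\infty)$. Then $F$ decreases strictly on $[0,R]$, and we define $R'<R$ by $F(R')=\frac12$. If $j$ is the first positive zero of the Bessel function $J_{n/2-1}$, then $\la R=j$ when $\kappa=0$, and $\la R\to j$ as $\la\to\infty$ for every $\kappa$.

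\begin{theorem}\label{main}
Under these assumptions,
\begin{equation}\label{sharp}
W_\infty(\mu^\pm,\nu)\le R\qquad\text{and}\qquad W_\infty(\mu^+,\mu^-)\le R+R' .
\end{equation}
In particular, $W_\infty(\mu^+,\mu^-)\le(j+\sqrt{2n})/\la$ if $\mathrm{Ric}\ge0$. For every nonconstant zonal harmonic on $S^n$ which is positive at the pole, $W_\infty(\mu^+,\nu)=R\le W_\infty(\mu^+,\mu^-)$.
\end{theorem}

Only finitely many eigenvalues are excluded, and for them one can use $W_\infty\le\operatorname{diam}M$. So Theorem \ref{main} gives the upper bound in \eqref{conj}. Since $j\sim n/2$, the second bound in \eqref{sharp} is also asymptotically sharp in high dimensions when $\mathrm{Ric}\ge0$.

The other ingredient of \cite{SZ2} is the observation that a function of $\sqrt{-\Delta_g}$ only needs to be prescribed at the frequencies that are present, so that its kernel can be given a convenient shape. This leads to two results about sums. For a real function $f\not\equiv0$ of mean zero, let $\mu_f^\pm$ be its normalized positive and negative parts.

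\begin{theorem}\label{sums}
There is a constant $C$, depending only on $(M,g)$, such that if $f=e_{\la_1}+\dots+e_{\la_m}\not\equiv0$ is a sum of real eigenfunctions with positive frequencies, then
\begin{equation}\label{KO}
W_\infty(\mu_f^+,\mu_f^-)\le C\sum_{k=1}^m\la_k^{-1}.
\end{equation}
Consequently, $f$ vanishes somewhere in every closed ball of radius $C\sum\la_k^{-1}$.
\end{theorem}

Statements like the last one were proved by Kozma and Oravecz \cite{KO} on tori and by Steinerberger \cite{St2} on spheres. On general manifolds, Decio \cite{De} obtained the radius $C(m)/\min\la_k$.

Next, let $E_\la$ be the span of the real eigenfunctions of frequency less than $\la$, including the constants. Let $D_p(\la)$ be the supremum of $W_p(\mu,\mu')$ over all pairs of probability measures which agree on $E_\la$.

\begin{theorem}\label{gap}
There are $c,C>0$, depending only on $(M,g)$, such that
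$$c\min(1,p/\la)\le D_p(\la)\le C\min(1,p/\la),\qquad \la\ge1,\quad 1\le p\le\infty .$$
\end{theorem}

Thus $W_p(\mu_f^+,\mu_f^-)\le Cp/\la$ whenever $f$ is orthogonal to $E_\la$, which for $p=1$ is the estimate of \cite{CMO}. Related smoothing inequalities for $W_p$ can be found in \cite{BC}.

Our last result shows that \eqref{conj} requires neither smoothness nor a curvature bound. Let $X$ be a compact connected metrizable space with a finite measure $V$ of full support and a strongly local regular Dirichlet form $\int|\nabla u|^2dV$. Assume that its intrinsic distance $d$ is finite and induces the topology, and that for all $x$ and all balls $B=B(x,r)$
\begin{equation}\label{PI}
V(B(x,2r))\le C_DV(B),\qquad \int_B|u-u_B|^2\,dV\le C_Pr^2\int_B|\nabla u|^2\,dV,
\end{equation}
where $u_B$ is the mean of $u$ on $B$. Examples are closed manifolds with bounded measurable uniformly elliptic metrics, bounded Lipschitz domains with the Neumann condition, and compact $\mathrm{RCD}(K,N)$ spaces with $N<\infty$ (see \cite{AGS,Ra}).

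\begin{theorem}\label{rough}
If $e_\la$ is a real eigenfunction on $X$ with eigenvalue $\la^2>0$, then \eqref{conj} holds for all $1\le p\le\infty$, with constants depending only on $C_D$ and $C_P$.
\end{theorem}

\medskip

We write $d_A$ for the distance to a set $A$, and $A^r=\{d_A\le r\}$. By Strassen's theorem \cite{Str}, two probability measures on a compact metric space satisfy $W_\infty(\mu,\mu')\le r$ if and only if
\begin{equation}\label{hall}
\mu(A)\le\mu'(A^r)\qquad\text{for all closed }A .
\end{equation}
Theorem \ref{main} follows from this criterion, the identity \eqref{id}, and one lemma.

\begin{lemma}\label{sub}
If $U\subset M$ is open and nonempty and $f=F(d_U)$, then $f+\la^{-2}\Delta_gf\ge\mathbf 1_U$ in the sense of distributions.
\end{lemma}

To see this, apply \eqref{id} to $f_t=\exp(t\Delta_g)f$. The heat semigroup commutes with $\Delta_g$ and preserves positivity, so the lemma gives
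$$\int f_t\,d\nu\ge\int\exp(t\Delta_g)\mathbf 1_U\,d\mu^\pm .$$
As $t\to0$, we have $f_t\to f$ uniformly and $\exp(t\Delta_g)\mathbf 1_U\to\mathbf 1_U$ in $L^1(dV)$. The densities of $\mu^\pm$ are bounded, and hence
\begin{equation}\label{key}
\mu^\pm(U)\le\int F(d_U)\,d\nu .
\end{equation}
For a closed set $A$, take $U=\{d_A<\e\}$. Then $\mu^\pm(A)\le\nu(A^{R+\e})$. Letting $\e\to0$ and using \eqref{hall}, we get the first bound in \eqref{sharp}.

For the second bound, keep $U$ and put $U'=\{d_A>R+R'+\e\}$, which we may assume is nonempty. Then $d_U+d_{U'}\ge R+R'$ everywhere. At each point, either one of the two distances is at least $R$, or both exceed $R'$. In both cases $F(d_U)+F(d_{U'})\le1$. So \eqref{key} yields $\mu^+(U)+\mu^-(U')\le1$. It follows that $\mu^+(A)\le\mu^-(A^{R+R'+\e})$, and \eqref{hall} applies again.

If $\kappa=0$, the positive zeros $j_k$ of $J_{n/2-1}$ satisfy $\sum j_k^{-2}=1/(2n)$, and for $0\le t\le R$
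$$F(t)=\prod_k\bigl(1-\la^2t^2/j_k^2\bigr)\le\exp\bigl(-\la^2t^2/(2n)\bigr).$$
Therefore $\la R'\le\sqrt{2n}$. For a zonal harmonic, the nodal domain containing the pole is a cap of radius $R$. The pole is in the support of $\mu^+$, and its distance from the supports of $\nu$ and $\mu^-$ is $R$. This gives the remaining assertions of Theorem \ref{main}.

\begin{proof}[Proof of Lemma \ref{sub}]
The function $f$ is the supremum of the functions $F(d_a)$, $a\in\overline U$, which are those used by Cheng \cite{Ch} to compare eigenvalues. Let $S''+\kappa S=0$, $S(0)=0$, $S'(0)=1$. On $[0,R]$, $F$ agrees with the smooth even solution $\widetilde F$ of
$$\widetilde F''+(n-1)\frac{S'}S\widetilde F'+\la^2\widetilde F=0,\qquad\widetilde F(0)=1 .$$
Since $(S^{n-1}\widetilde F')'=-\la^2S^{n-1}\widetilde F$, there is a $\delta>0$ such that $S>0$ and $\widetilde F'<0$ on $(0,R+\delta)$.

The Laplacian comparison theorem says that $\Delta_gd_a\le(n-1)(S'/S)(d_a)$ in the sense of distributions on $\{0<d_a<R+\delta\}$. By the chain rule, for $a\in\overline U$,
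$$\Delta_g\widetilde F(d_a)\ge-\la^2\widetilde F(d_a)\ge-\la^2f$$
on this set. The same holds on all of $B(a,R+\delta)$, because $\widetilde F(d_a)$ is smooth near $a$.

On a small ball in $M$, choose a $C^2$ function $w$ with $\Delta_gw=-\la^2f$. Then $\widetilde F(d_a)-w$ is subharmonic where $d_a<R+\delta$, and $-w$ is subharmonic since $f\ge0$. Near each point, $F(d_a)-w$ is either $-w$ or the maximum of these two functions. So it is subharmonic. A continuous supremum of subharmonic functions is subharmonic, and thus so is $f-w$.

We have shown that $f+\la^{-2}\Delta_gf$ is a nonnegative distribution on $M$, hence a measure. On $U$ it equals $dV$, since $f=1$ there.
\end{proof}

\medskip

For sums of eigenfunctions we need operators that commute with $\Delta_g$. Put $P=\sqrt{-\Delta_g}$, let $\rho(s)=c_n(1-s^2)_+^n$ have integral one, and define
\begin{equation}\label{K}
K_t=\hat\rho(tP)=\frac1t\int\rho(s/t)\cos(sP)\,ds,\qquad t>0 .
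\end{equation}
The function $\hat\rho(\tau)$ is a multiple of $\tau^{-n-1/2}J_{n+1/2}(\tau)$. It is therefore $O(|\tau|^{-n-1})$, and it has a positive zero $z$.

\begin{lemma}\label{pos}
The kernels $K_t(x,y)$ are continuous and symmetric, and $\int K_t(x,y)\,dV(y)=1$. There are $t_0,C>0$ such that
\begin{itemize}
\item[(i)] if $t\le t_0$, then $K_t(x,y)\ge0$, and $K_t(x,y)=0$ when $d(x,y)>t$;
\item[(ii)] if $t\ge t_0$, then $|K_t(x,y)|\le C$.
\end{itemize}
\end{lemma}

By (i), if $t\le t_0$ and $\mu$ is a probability measure, then $K_t(x,y)\,d\mu(x)\,dV(y)$ has marginals $\mu$ and $K_t\mu$. Hence
\begin{equation}\label{move}
W_\infty(\mu,K_t\mu)\le t .
\end{equation}

This proves Theorem \ref{sums}. If some $\la_k<z/t_0$, then \eqref{KO} follows from $W_\infty\le\operatorname{diam}M$. Otherwise let $K=\prod_kK_{z/\la_k}$. The $k$-th factor annihilates $e_{\la_k}$ and the factors commute, so $Kf=0$. This means that $K\mu_f^+=K\mu_f^-$. By \eqref{move} and the triangle inequality,
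$$W_\infty(\mu_f^+,\mu_f^-)\le2z\sum_k\la_k^{-1}.$$
If $f(x)>0$, say, then by \eqref{KO} the support of $\mu_f^-$ contains a point $y$ with $d(x,y)\le C\sum\la_k^{-1}$. As $f(y)\le0$, there is a zero on a shortest geodesic from $x$ to $y$.

A classical example (cf.\ \cite{KO}) shows that \eqref{KO} is sharp on $\R^n/(2\pi\mathbb Z)^n$. Let $s_1,\dots,s_{2l}$ be consecutive zeros of $\cos Ns$, with $2l\le N$, and put
$$f(x)=\cos Nx_1\prod_{i=1}^{2l}\sin\frac{x_1-s_i}2 .$$
The frequencies of $f$ are among $N-l,\dots,N+l$, and $f$ does not change sign on a strip of width $(2l+1)\pi/N$. So $W_\infty(\mu_f^+,\mu_f^-)\ge\frac\pi4\sum\la_k^{-1}$.

The upper bound in Theorem \ref{gap} comes from averaging the $K_t$. We may assume that $p<\infty$. We claim that there is a probability density $w$ on $(0,\infty)$ such that
\begin{equation}\label{w}
\int_0^\infty\hat\rho(t\tau)w(t)\,dt=0\quad\text{for }\tau\ge1,\qquad\int_0^\infty t^pw(t)\,dt\le(Cp)^p .
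\end{equation}
Note that $\hat\rho(|\xi|)$ is the Fourier transform of normalized surface measure on the unit sphere of $\R^{2n+3}$. So it suffices to find a radial probability density $G$ on $\R^{2n+3}$ with $\hat G(\xi)=0$ for $|\xi|\ge1$ and $\int|Y|^pG\,dY\le(Cp)^p$, and to let $w$ be the distribution of $|Y|$.

We use a kernel of Jackson type. Take a smooth radial $\phi\ge0$ of integral one, supported in $|\xi|<\frac12$, and let $G_0=\hat\phi^{\,2}$. Then $0\le G_0\le G_0(0)=1$. With $q=\lceil p\rceil+1$, let $G$ be the multiple of $G_0(Y/q)^q$ which has integral one. Its Fourier transform vanishes for $|\xi|\ge1$. Since $|Y|G_0(Y)\le C$ and $\int G_0^q\ge c2^{-q}$,
$$\int|Y|^pG\,dY=q^p\,\frac{\int|Y|^pG_0^q\,dY}{\int G_0^q\,dY}\le q^p\,\frac{C^p\int G_0\,dY}{c2^{-q}}\le(C'p)^p .$$
This proves \eqref{w}.

Now let $\mu$ and $\mu'$ agree on $E_\la$. By \eqref{w}, every Fourier coefficient of the finite measure $\int_0^\infty K_{t/\la}(\mu-\mu')w(t)\,dt$ is zero, so this measure vanishes. Put
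$$\eta=\int_{t_0\la}^\infty w(t)\,dt,\qquad Q=\eta I+\int_0^{t_0\la}K_{t/\la}\,w(t)\,dt .$$
By Chebyshev's inequality, $\eta\le(Cp/\la)^p$. The operator $Q$ preserves probability measures. Averaging the transport plans that gave \eqref{move}, we find that
$$W_p(\mu,Q\mu)^p\le\int_0^\infty(t/\la)^pw(t)\,dt\le(Cp/\la)^p,$$
and likewise for $\mu'$. Moreover,
$$Q\mu-Q\mu'=\eta(\mu-\mu')-\int_{t_0\la}^\infty K_{t/\la}(\mu-\mu')w(t)\,dt$$
has total variation at most $C\eta$, by (ii). Leaving the common mass in place gives $W_p(Q\mu,Q\mu')^p\le C\eta(\operatorname{diam}M)^p$. Altogether $W_p(\mu,\mu')\le Cp/\la$, as required.

\begin{proof}[Proof of Lemma \ref{pos}]
Let $\varphi_i$ be a real orthonormal basis with $P\varphi_i=\tau_i\varphi_i$. The local Weyl law gives $\sum_{\tau_i\le\tau}\varphi_i(x)^2\le C(1+\tau)^n$. Since $|\hat\rho(\tau)|\le C(1+|\tau|)^{-n-1}$, the series
$$K_t(x,y)=\sum_i\hat\rho(t\tau_i)\varphi_i(x)\varphi_i(y)$$
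converges uniformly in $(x,y)$, and its sum is bounded for $t\ge t_0$, whatever $t_0>0$ is. Also $K_t1=\hat\rho(0)=1$. The statement about supports follows from \eqref{K} and finite propagation speed.

To prove positivity we use the Hadamard parametrix (see \cite{Be} or \cite[\S17.4]{Ho}). Write $d=d(x,y)$, and let $\chi_+^a(\sigma)=\sigma_+^a/\Gamma(a+1)$, continued analytically in $a$. If $N$ is large and $|s|$ and $d$ are small, then
$$\cos(sP)(x,y)=|s|\sum_{k=0}^Nu_k(x,y)\,\chi_+^{k-\frac{n+1}2}(s^2-d^2)+R_N(s,x,y),$$
where the $u_k$ are smooth, $u_0$ is bounded below by a positive constant, and $R_N$ is bounded. The remainder vanishes for $|s|<d$, since all the other terms do.

Let $0<d<t$. We substitute $\sigma=s^2$ in \eqref{K} and use $\chi_+^a*\chi_+^b=\chi_+^{a+b+1}$. This gives
\begin{align*}
c_n^{-1}t^{2n+1}K_t(x,y)&=n!\sum_{k=0}^Nu_k(x,y)\,\chi_+^{k+\frac{n+1}2}(t^2-d^2)+O\bigl(t(t^2-d^2)^n\bigr)\\
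&=(t^2-d^2)^{\frac{n+1}2}\Bigl(\frac{n!\,u_0(x,y)}{\Gamma(\frac{n+3}2)}+O(t)\Bigr),
\end{align*}
uniformly in $x$ and $y$. The last expression is positive if $t\le t_0$ and $t_0$ is small. The cases $d=0$ and $d=t$ follow by continuity.
\end{proof}

\medskip

For the lower bound in Theorem \ref{gap} we use, as in \cite{SZ2}, a reproducing kernel that lives away from the diagonal. Here it has to reproduce all of $E_\la$, and this has an exponential cost.

\begin{lemma}\label{far}
There are $r_0,C>0$ such that for $\la\ge1$, $x_0\in M$ and $0<r\le r_0$, some real measure $\sigma$ on $M\setminus B(x_0,r)$ of total variation at most $C\exp(C\la r)$ satisfies
$$\int h\,d\sigma=h(x_0),\qquad h\in E_\la .$$
\end{lemma}

Given this, let $N=\sigma^+(M)$, which equals $1+\sigma^-(M)$ because $1\in E_\la$. The probability measures $\mu=(\delta_{x_0}+\sigma^-)/N$ and $\mu'=\sigma^+/N$ agree on $E_\la$. The mass $1/N$ at $x_0$ must travel a distance at least $r$, so $W_p(\mu,\mu')\ge rN^{-1/p}$. With $r=\min(r_0,p/\la)$ we have $N^{1/p}\le C$, and Theorem \ref{gap} follows.

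\begin{proof}[Proof of Lemma \ref{far}]
By the Hahn--Banach and Riesz representation theorems, it is enough to show that
\begin{equation}\label{remez}
\|h\|_{L^\infty}\le C\exp(C\la r)\sup_{M\setminus B(x_0,r)}|h|,\qquad h\in E_\la .
\end{equation}
We follow the method of Jerison and Lebeau \cite{JL}. We may assume that $\|h\|_{L^\infty}=1$ and that the maximum of $|h|$ is attained in $B(x_0,r)$.

If $\Psi\in C_0^\infty(\R)$ is even, the operators $\Psi(P/\la)$, $\la\ge1$, are uniformly bounded on $L^\infty$ (see \cite[\S4.3]{So}). Taking $\Psi(\tau)=\tau^2$ on $[-1,1]$, we see that $\Delta_g$ has norm at most $C\la^2$ on $E_\la$ with the sup norm. Hence
$$u(x,s)=\sum_{k\ge0}\frac{s^{2k+1}}{(2k+1)!}(-\Delta_g)^kh(x)$$
satisfies $|u|\le|s|\exp(C\la|s|)$. It is harmonic on $M\times\R$, with $u(\cdot,0)=0$ and $\partial_su(\cdot,0)=h$.

Let $B'$ be a ball of radius $r$ whose center is at distance $3r$ from $x_0$, and let $\Omega=B(x_0,10r)\times(-10r,10r)$. The H\"older stability estimate for the Cauchy problem and the three ball inequality \cite{ARRV}, together with interior gradient estimates, give
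$$\sup_{B(x_0,r)}|h|\le C\Bigl(\sup_{B'}|h|\Bigr)^\theta\Bigl(r^{-1}\sup_\Omega|u|\Bigr)^{1-\theta}$$
for some $0<\theta<1$. These estimates are applied after rescaling by $r$. The rescaled metrics are uniformly elliptic and uniformly smooth for $r\le r_0$, so $C$ and $\theta$ do not depend on $r$ or $x_0$. The left side equals one and $B'$ is disjoint from $B(x_0,r)$, which proves \eqref{remez}.
\end{proof}

\medskip

It remains to prove Theorem \ref{rough}. We use the following consequences of its hypotheses, due to Sturm \cite{Stu} (see also \cite[Chapter 5]{SC}). The space $X$ is geodesic and $|\nabla d_A|\le1$. Let $B=B(x,r)$, let $2B=B(x,2r)$, and let $u$ be defined on the cylinder $\mathcal C=(0,4r^2)\times2B$.
\begin{itemize}
\item[(a)] If $u\ge0$ solves the heat equation, then
$$\sup_{(r^2,2r^2)\times B}u\le C\inf_{(3r^2,4r^2)\times B}u .$$
\item[(b)] If $u\ge0$ is a subsolution, then its supremum over $(3r^2,4r^2)\times B$ is at most $C$ times its mean over $\mathcal C$.
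\item[(c)] Solutions are continuous, and for some $\alpha>0$
$$|u(t,y)-u(t,y')|\le C\bigl(d(y,y')/r\bigr)^\alpha\sup_{\mathcal C}|u|,\qquad y,y'\in B,\quad 3r^2<t<4r^2 .$$
\end{itemize}
All constants now depend only on $C_D$ and $C_P$. The next lemma is a local counterpart of the gradient estimate in \cite{SZ2}, in which only one sign of $e_\la$ appears on the right.

\begin{lemma}\label{loc}
Let $r=5\sqrt{C_D}/\la$. For either sign, every $x\in X$ and every Borel set $Y\subset X$,
\begin{align}
\sup_{B(x,r)}|e_\la|&\le\frac C{V(B(x,4r))}\int_{B(x,4r)}e_\la^\pm\,dV,\label{sup}\\
\int_Y|\nabla e_\la|\,dV&\le C\la\int_{Y^{4r}}e_\la^\pm\,dV .\label{grad}
\end{align}
\end{lemma}

We first deduce the theorem. Let $A$ be closed and $T\ge16r$. Let $\beta$ be the function of $d_A$ which equals $1$ for $d_A\le T$, equals $0$ for $d_A\ge2T$, and is linear in between. Then
\begin{gather*}
\int\beta e_\la\,dV=\int_Ae_\la^+\,dV-\int_{A^{3T}}e_\la^-\,dV+H,\\
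\text{where}\quad H=\int_{X\setminus A}\beta e_\la^+\,dV+\int_{A^{3T}}(1-\beta)e_\la^-\,dV\ge0 .
\end{gather*}
Put $Y_1=\{T\le d_A\le3T/2\}$ and $Y_2=\{3T/2\le d_A\le2T\}$. The set $Y_1^{4r}$ is disjoint from $A$, and $\beta\ge\frac14$ on it. The set $Y_2^{4r}$ lies in $A^{3T}$, and $1-\beta\ge\frac14$ on it. We apply \eqref{grad} to $Y_1$ with the plus sign and to $Y_2$ with the minus sign:
$$\int\beta e_\la\,dV=\la^{-2}\int\nabla\beta\cdot\nabla e_\la\,dV\le\frac1{\la^2T}\int_{Y_1\cup Y_2}|\nabla e_\la|\,dV\le\frac{4C}{\la T}H .$$
For $T=\max(16r,4C/\la)$ the right side is at most $H$. So $\mu^+(A)\le\mu^-(A^{3T})$, and \eqref{hall} gives $W_\infty(\mu^+,\mu^-)\le3T$.

For the lower bound, suppose that $x$ is within distance $\e r$ of the nodal set, where $\e<\frac12$. By (c), applied to $\exp(-\la^2t)e_\la$ at scale $r/2$, and by \eqref{sup}, the value $|e_\la(x)|$ is at most $C\e^\alpha$ times the mean of $|e_\la|$ over $B(x,4r)$. By Fubini's theorem and doubling, the integral of $|e_\la|$ over all such $x$ is at most $C\e^\alpha\|e_\la\|_{L^1}$. Fix $\e$ with $C\e^\alpha\le\frac14$. Then half of the mass of $\mu^+$ is at distance at least $\e r$ from the nodal set, and therefore from the support of $\mu^-$. Thus $W_1(\mu^+,\mu^-)\ge\e r/2$.

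\begin{proof}[Proof of Lemma \ref{loc}]
Write $B=B(x,r)$. We first check that $e_\la\le0$ somewhere in $B$. If not, let $\phi=(r/2-d_x)_+$ and test the equation against $\phi^2/e_\la$. This gives
$$\la^2(r/4)^2V(B(x,r/4))\le\la^2\int\phi^2\,dV\le\int|\nabla\phi|^2\,dV\le V(B(x,r/2)).$$
So $\la^2r^2\le16C_D$, contrary to the choice of $r$.

Now apply (a) to $u=\exp(-\la^2t)e_\la+\sup_{2B}e_\la^-$, which is nonnegative on $\mathcal C$. By the previous paragraph the infimum in (a) is at most $\sup_{2B}e_\la^-$. Since $\la r$ is a constant, we obtain
$$\sup_B|e_\la|\le C\sup_{2B}e_\la^- .$$
(Comparisons of this kind between the two signs are standard; cf.\ \cite{JN}.) By (b) at scale $2r$, applied to the subsolution $\exp(-\la^2t)e_\la^-$, the right side is at most a constant times the mean of $e_\la^-$ over $B(x,4r)$. This is \eqref{sup} with the minus sign. The plus sign follows on replacing $e_\la$ by $-e_\la$.

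The Caccioppoli and Cauchy--Schwarz inequalities, followed by \eqref{sup}, give
$$\int_{B(x,r/2)}|\nabla e_\la|\,dV\le C\la V(B)\sup_B|e_\la|\le C\la\int_{B(x,4r)}e_\la^\pm\,dV .$$
We sum this over a maximal $r/2$-separated subset of $Y$. The balls on the left cover $Y$. Those on the right lie in $Y^{4r}$ and have bounded overlap by \eqref{PI}. This proves \eqref{grad}.
\end{proof}

There is a simple picture behind \eqref{id}. Brownian motion started from $\mu^+$ and Brownian motion started from $\mu^-$ first meet the nodal set with the same distribution, namely $\nu$. They do so after a time of order $\la^{-2}$, which suggests \eqref{conj} for finite $p$. But some Brownian paths travel much farther than a wavelength, so this transport plan says little about $W_\infty$. The compactly supported subsolution in Lemma \ref{sub} takes its place. It turns the familiar fact that every point is within distance $R$ of $Z_\la$ into a statement about all of the mass, with the same $R$. We have not determined the best constant in the bound for $W_\infty(\mu^+,\mu^-)$ in a fixed dimension. For $\mathrm{Ric}\ge0$, Theorem \ref{main} places it between $j$ and $j+\sqrt{2n}$.

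We close by comparing these arguments with the earlier ones.

\begin{itemize}
\item In \cite{SZ2} the identity is used for $|e_\la|$ and the single test function $f=1$. Here it is used for each sign and for one test function per open set. In both cases the norm $\|e_\la\|_{L^1}$ drops out, and no estimate for it is needed.

\item The kernel in \cite{SZ2} is built from times of unit size, so as to be small in sup norm. The kernel \eqref{K} is built from times of the order of a wavelength, so as to be positive. Averaging with a positive kernel to remove one frequency at a time goes back to \cite{KO,St2} on tori and spheres. Kernels on manifolds which are positive up to a small error were constructed in \cite{BGG}.

\item The heat kernel used in \cite{St1} is positive but annihilates no frequency, and this is the source of the logarithm. The estimate of \cite{CMO} relies on the duality formula for $W_1$, which involves only the difference of the two measures. For $p>1$ no such formula is available, and positivity is what replaces it.
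\end{itemize}

\end{document}
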